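\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\def\pf{\noindent{\textit{Proof:} }}
\def\qed{\hfill{Q.E.D.}\smallskip}
\def\R{\mathbb R}
\def\H{\mathbb H}
\def\Q{{\bf Q}}
\def\e{\mathfrak e}
\def\S{\mathcal S}
\def\P{\mathcal P}
\def\tr{\operatorname{tr}}

\begin{document}

\title[]{The optimal positive energy theorem for asymptotically anti-de Sitter spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the positive energy inequality is attained by three-dimensional asymptotically anti-de Sitter initial data sets, assuming decay of the metric, its first derivatives and the second fundamental form only. Equality holds exactly on slices of Siklos waves. The energy-momentum endomorphism ${\bf Q}$ then has rank zero or three, and every positive semidefinite matrix of rank three comes from smooth complete data on $\R^3$. In particular, the inequality is attained by nontrivial data in dimension three. We also find the sharp decay rates beyond which equality forces anti-de Sitter spacetime.\\\\
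Keywords: positive energy theorem; asymptotically anti-de Sitter spacetime; rigidity; Siklos wave\\
Mathematics Subject Classification 2020: 53C27; 53C24; 83C40
\end{abstract}

\maketitle

\section{Introduction}

The positive energy theorem bounds the energy of an isolated gravitating system from below, and its rigidity statement identifies the systems that reach the bound. For zero cosmological constant the theorem is due to Schoen and Yau \cite{SY} and to Witten \cite{Wi}. Under the usual decay, equality gives Minkowski spacetime in three space dimensions \cite{BC}, while pp-waves appear in higher dimensions \cite{HL,HZ1}.

For negative cosmological constant, the conserved quantities were introduced in \cite{AD,HT}. Positivity was proved in \cite{Wa,CH} when the second fundamental form vanishes, and in \cite{M,CMT} in general. We scale the metric so that $\Lambda=-3$. The ten Killing vectors of the anti-de Sitter metric
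\[
-\cosh^2 r\,dt^2+\breve g,\qquad \breve g=dr^2+\sinh^2 r\,(d\vartheta^2+\sin^2\vartheta\,d\psi^2),
\]
give an energy $E_0$ and three vectors ${\bf c},{\bf c}',{\bf J}\in\R^3$. These form a $4\times4$ matrix $\Q$, which is positive semidefinite by Witten's argument. From its minors, Wang, Xie and Zhang \cite{WXZ} derived
\begin{equation}\label{wxz}
E_0\geq\sqrt{L^2-2V^2+2\big(\max\{A^4-L^2V^2,0\}\big)^{1/2}},
\end{equation}
where $L^2=|{\bf c}|^2+|{\bf c}'|^2+|{\bf J}|^2$, $A^4=|{\bf c}\times{\bf c}'|^2+|{\bf c}\times{\bf J}|^2+|{\bf c}'\times{\bf J}|^2$ and $V^3=\det({\bf c},{\bf c}',{\bf J})$. They also proved rigidity when $E_0=0$. They assume decay of order $\tau>\frac32$ for two derivatives of the metric and one derivative of the second fundamental form.

The full case of equality is $\det\Q=0$. Chru\'sciel, Maerten and Tod \cite{CMT} related it to the waves of Siklos \cite{S}. They showed that it gives anti-de Sitter spacetime if $\dim\ker\Q\geq2$, or if the spacetime has a complete spherical conformal infinity. A rigidity theorem for a rest mass was proved in \cite{CHWY}. The closest work to ours is that of Hirsch and Zhang \cite{HZ}. Under weighted H\"older conditions which control the curvature, they proved that nontrivial Siklos waves attain the bound in space dimension $n\geq5$, and that only anti-de Sitter spacetime does so for $n=3$. To our knowledge, no nontrivial complete three-dimensional example with spherical infinity was known.

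In this paper we show that such examples exist under the first-order decay which suffices for the inequality, and we describe the case of equality completely. We assume only that $g-\breve g$, its first derivatives and the second fundamental form $h$ decay with order $\tau>1$, together with an integrability condition. Let $\sigma_1\geq\sigma_2\geq|\sigma_3|$ be the singular values of the matrix $({\bf c},{\bf c}',{\bf J})$, where $\sigma_3$ is given the sign of the determinant. We prove (Theorems \ref{pet} and \ref{examples}) that
\begin{equation}\label{main}
E_0\geq\sigma_1+\sigma_2-\sigma_3,
\end{equation}
and that the following statements hold.
\begin{enumerate}
\item Equality holds exactly on slices of Siklos waves.
\item For $({\bf c},{\bf c}',{\bf J})\neq0$, equality is attained by some initial data set if and only if $\sigma_2>\sigma_3$. The examples are smooth and complete, and they decay with order $\tau=2$.
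\item Equality forces anti-de Sitter spacetime if the data are vacuum, or if $h=o(e^{-2r})$, or if the sectional curvatures are $-1+o(e^{-r})$. In neither of the last two conditions can $o$ be replaced by $O$.
\end{enumerate}

The inequality (\ref{main}) is stronger than (\ref{wxz}), but it is only the explicit form of $\Q\geq0$, which for $\tau>\frac32$ is due to \cite{M,CMT}. The main new results are the three statements above. The last one contains the three-dimensional rigidity theorem of \cite{HZ}, and the curvature exponent agrees with the threshold $n-2$ found there. We take from \cite{BC,CMT,HZ1,HZ} the strategy of passing to the Killing development and studying the wave profile on the wave fronts. Our estimates for the profile use only the decay of $h$.

The examples exist for the following reason. Near one point at infinity, the curvature of a Siklos wave is concentrated in a layer of width $e^{-r}$, where it has size $e^{-r}$. This violates the second-order conditions of \cite{WXZ,HZ}. The connection, however, is the integral of the curvature across the layer. In suitable coordinates it has size $e^{-2r}$.

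The paper is organized as follows. In Section 2, we define the class of initial data sets and their total energy-momentum. In Section 3, we compute the spectrum of $\Q$. In Section 4, we prove (\ref{main}) and analyse equality. In Section 5, we construct the examples. Appendix A records the curvature of Siklos waves. Repeated indices are summed, lower-case Latin indices run from $1$ to $3$, and $A,B$ used as indices refer to the coordinates $X=(x,z)$ of the half-plane $\H^2$.

\section{Total energy-momentum}

An initial data set $(M,g,h)$ is a smooth, connected, orientable, complete Riemannian $3$-manifold without boundary, together with a smooth symmetric $2$-tensor $h$. In a spacetime, $h$ is the covariant derivative of the future unit normal. Put
\[
T_{00}=\tfrac12\big(\mathrm{Scal}_g+6+(\tr h)^2-|h|^2\big),\qquad T_{0i}=\nabla_jh_{ij}-\nabla_i\tr h .
\]
The dominant energy condition is
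\begin{equation}\label{dec}
T_{00}\geq\Big(\sum_iT_{0i}^2\Big)^{1/2}.
\end{equation}

\begin{defn}\label{aads}
$(M,g,h)$ is asymptotically anti-de Sitter if, outside a compact set, $M$ consists of finitely many ends, each identified with the complement of a ball in $(\H^3,\breve g)$, on which $a=g-\breve g$ and $\e=|a|+|\breve\nabla a|+|h|$ satisfy
\[
\e=O(e^{-\tau r})\ \text{ for some }\tau>1,\qquad
e^r\Big(\e^2+|T_{00}|+\sum_i|T_{0i}|\Big)\in L^1 .
\]
\end{defn}

If $\tau>\frac32$, then $e^r\e^2$ is automatically integrable. So this class contains that of \cite{WXZ}. Integral conditions of this kind were used for $h=0$ in \cite{CH}.

A Killing vector of anti-de Sitter spacetime has a normal part $N$ and a tangential part $Y$ on the slice $t=0$. Here $\breve\nabla^2N=N\breve g$ and $Y$ is a Killing vector of $\breve g$. With all operations taken with respect to $\breve g$, set
\[
\mathbb U=N(\operatorname{div}a-d\tr a)+(\tr a)\,dN-a(\breve\nabla N,\cdot)+2\big(h-(\tr h)\breve g\big)(Y,\cdot).
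\]
If a dot denotes linearization at $(\breve g,0)$, then
\begin{equation}\label{divU}
\operatorname{div}\mathbb U=2(\dot T_{00}N+\dot T_{0i}Y_i).
\end{equation}
The Henneaux--Teitelboim charge of an end is
\begin{equation}\label{charge}
m(N,Y)=\frac1{16\pi}\lim_{R\to\infty}\int_R^{R+1}dr\int_{S_r}\mathbb U(\partial_r).
\end{equation}
The existence of this limit is part of Lemma \ref{witten}. For $\tau>\frac32$ the average over $r$ can be omitted.

Let $\theta\in S^2\subset\R^3$ be the angular variable. Let $\mathcal T_i$ be the Killing vector of $\H^3$ which at the origin equals the $i$th basis vector and has zero derivative. Let $\mathcal R_i$ be the rotation about the $i$th axis, so that $\mathcal R_3=\partial_\psi$. Then
\[
E_0=m(\cosh r,0),\quad c_i=m(\theta^i\sinh r,0),\quad c_i'=m(0,\mathcal T_i),\quad J_i=m(0,\mathcal R_i).
\]
Using another $t$-slice rotates the pair $({\bf c},{\bf c}')$ \cite[Proposition 2.1]{WXZ}. This does not change the numbers $\sigma_i$, so we work at $t=0$.

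\section{Energy-momentum endomorphism}

We use real (Majorana) spinors. Fix anticommuting real $4\times4$ matrices $\gamma_0,\dots,\gamma_3$, where $\gamma_0$ is skew with $\gamma_0^2=-1$ and each $\gamma_i$ is symmetric with $\gamma_i^2=1$. Put
\[
\gamma_{ij}=\tfrac12[\gamma_i,\gamma_j],\qquad\alpha_i=\gamma_i\gamma_0,\qquad\Gamma=\gamma_1\gamma_2\gamma_3 .
\]
A spin structure on $M$ gives a real spinor bundle of rank four, with the connection
\[
\widehat\nabla_i=\nabla_i-\tfrac12\gamma_i+\tfrac12h_{ij}\alpha_j .
\]
We call $\phi$ a Killing spinor if $\widehat\nabla\phi=0$. The curvature of $\widehat\nabla$ is
\begin{equation}\label{curv}
[\nabla_i,\nabla_j]+\tfrac12(\gamma_{ij}+h_{ik}h_{jl}\gamma_{kl})+\tfrac12(\nabla_ih_{jk}-\nabla_jh_{ik})\alpha_k .
\end{equation}
It vanishes if $(g,h)$ satisfies the Gauss--Codazzi equations for ambient curvature $-1$.

To any spinor $\phi$ we associate
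\[
N=|\phi|^2,\quad B_i=\langle\phi,\gamma_i\phi\rangle,\quad Y_i=\langle\phi,\alpha_i\phi\rangle,\quad\omega_{ij}=\langle\phi,\gamma_{ij}\gamma_0\phi\rangle .
\]
The involutions $\gamma_1$ and $\alpha_3$ commute, and their joint eigenspaces are lines. The spin group acts transitively on unit spinors. Hence for each $\phi\neq0$ there is an orthonormal frame in which $\gamma_1\phi=\alpha_3\phi=\phi$. In that frame
\begin{equation}\label{fierz}
B=Ne_1,\qquad Y=Ne_3,\qquad\omega=Ne^1\wedge e^3 .
\end{equation}
For a Killing spinor, differentiation gives
\begin{equation}\label{bil}
\nabla_iN=B_i-h_{ij}Y_j,\quad\nabla_iY_j=\omega_{ij}-Nh_{ij},\quad\nabla_iB_j=N\delta_{ij}-h_{ik}\omega_{jk}.
\end{equation}

In the radially parallel frame, the Killing spinors of $(\H^3,\breve g,0)$ are
\[
\phi_\lambda=\exp\big(\tfrac r2\,\theta^i\gamma_i\big)\lambda,\qquad\lambda\in\R^4 .
\]
By (\ref{bil}), the pair $(N_\lambda,Y_\lambda)$ of $\phi_\lambda$ comes from an anti-de Sitter Killing vector. Such pairs span all ten of them, since $1,\gamma_i,\alpha_i,\gamma_{ij}\gamma_0$ form a basis of the symmetric matrices.

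We also need half-space coordinates. Given a unit vector $\xi\in\R^4$, rotate the frame at the origin so that $\gamma_1\xi=\alpha_3\xi=\xi$. Write $\breve g=\breve z^{-2}(d\breve x^2+d\breve y^2+d\breve z^2)$ in such a way that the origin is $(0,0,1)$ and the frame there is $(-\breve z\partial_{\breve z},\breve z\partial_{\breve x},\breve z\partial_{\breve y})$. We call these coordinates adapted to $\xi$. In their frame the Killing equation reads $\breve e_1\phi=\frac12\gamma_1\phi$ and $\breve e_j\phi=\frac12\gamma_j(1-\gamma_1)\phi$ for $j=2,3$. So
\begin{equation}\label{half}
\phi_\lambda=\breve z^{-1/2}\big(\lambda^++(\breve x\gamma_2+\breve y\gamma_3)\lambda^-\big)+\breve z^{1/2}\lambda^-,\qquad\lambda^\pm=\tfrac12(1\pm\gamma_1)\lambda .
\end{equation}
In particular $\phi_\xi=\breve z^{-1/2}\xi$.

\begin{defn}
The energy-momentum endomorphism of an end is the real symmetric matrix $\Q$ with $\langle\lambda,\Q\lambda\rangle=m(N_\lambda,Y_\lambda)$.
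\end{defn}

\begin{prop}\label{spec}
The eigenvalues of $\Q$, in decreasing order, are
\[
E_0+\sigma_1+\sigma_2+\sigma_3,\quad E_0+\sigma_1-\sigma_2-\sigma_3,\quad E_0-\sigma_1+\sigma_2-\sigma_3,\quad E_0-\sigma_1-\sigma_2+\sigma_3 .
\]
\end{prop}
\pf Put $(K_1,K_2,K_3)=(\gamma_{23},\gamma_{31},\gamma_{12})$ and $(I_1,I_2,I_3)=(-\Gamma,-\Gamma\gamma_0,\gamma_0)$. Evaluating (\ref{bil}) at the origin gives
\[
\Q=E_0+c_i\gamma_i+c_i'\alpha_i+J_iK_i\gamma_0=E_0+(c_iI_1+c_i'I_2+J_iI_3)K_i .
\]
Each triple spans a copy of the imaginary quaternions, and the two triples commute with each other. Conjugation by unit quaternions therefore rotates the rows and the columns of $({\bf c},{\bf c}',{\bf J})$ independently. So $\Q$ is conjugate to $E_0+\sigma_1\gamma_1+\sigma_2\alpha_2+\sigma_3\gamma_1\alpha_2$. The commuting involutions $\gamma_1,\alpha_2$ take each pair of signs exactly once. \qed

Since $L^2=\sum\sigma_i^2$, $A^4=\sum_{i<j}\sigma_i^2\sigma_j^2$ and $V^3=\sigma_1\sigma_2\sigma_3$, the matrix $\Q$ has the same characteristic polynomial as the Hermitian matrix of \cite{WXZ}.

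\section{The positive energy theorem}

In this section $(M,g,h)$ is asymptotically anti-de Sitter and satisfies (\ref{dec}). Put $\widehat D=\gamma_i\widehat\nabla_i$ and $\mathcal W_i=-\langle\phi,\gamma_{ij}\widehat\nabla_j\phi\rangle$. The Weitzenb\"ock formula \cite{M,CMT}, which follows from (\ref{curv}), is
\begin{equation}\label{weitz}
\operatorname{div}\mathcal W=|\widehat\nabla\phi|^2-|\widehat D\phi|^2+\tfrac12(T_{00}N+T_{0i}Y_i).
\end{equation}
The last term is a nonnegative quadratic form in $\phi$, by (\ref{dec}) and (\ref{fierz}).

On an end we identify the spinor bundles of $g$ and $\breve g$ by symmetric orthonormalization of frames. Then $\widehat\nabla$ differs from its background value by
\begin{equation}\label{diff}
\mathcal A_j=\tfrac14\big(\breve\nabla_ka_{jl}\,\gamma_{lk}-a_{jk}\gamma_k+2h_{jk}\alpha_k\big)+O(\e^2).
\end{equation}
Fix an end, and let $\overline\phi_\lambda$ be $\phi_\lambda$ cut off so that it is supported in that end.

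\begin{lem}\label{witten}
The limit (\ref{charge}) exists. For each $\lambda$ there is a unique spinor $\phi$ with $\widehat D\phi=0$ and $\phi-\overline\phi_\lambda\in L^2$, and
\begin{equation}\label{mass}
4\pi\langle\lambda,\Q\lambda\rangle=\int_M|\widehat\nabla\phi|^2+\tfrac12(T_{00}N+T_{0i}Y_i).
\end{equation}
\end{lem}
\pf By (\ref{diff}), $\widehat\nabla\overline\phi_\lambda\in L^2$, and the vector field $\mathcal W$ of $\phi_\lambda$ is $\frac14\mathbb U+O(e^r\e^2)$. The flux of the error is integrable in $r$, so its average over $[R,R+1]$ tends to zero. Now integrate (\ref{weitz}) for $\overline\phi_\lambda+\chi$, where $\chi$ has compact support. This shows that $m(N_\lambda,Y_\lambda)$ exists, and that $4\pi m(N_\lambda,Y_\lambda)$ is the integral of the right side of (\ref{weitz}).

The operator $\widehat D+\frac32=\gamma_i\nabla_i+\frac12(\tr h)\gamma_0$ is formally skew-adjoint. A formally skew-adjoint operator of Dirac type on a complete manifold is essentially skew-adjoint \cite{Ch}. Hence $\widehat D\chi=-\widehat D\overline\phi_\lambda$ has a unique solution $\chi\in L^2$. It is smooth, and it is a limit in the graph norm of compactly supported spinors $\chi_k$. Applying (\ref{weitz}) to $\chi_k-\chi_l$ shows that the sequence is Cauchy for the quadratic form on the right of (\ref{mass}). So we may pass to the limit. \qed

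\begin{lem}\label{asym}
Let $\phi\neq0$ be a Killing spinor on an end. Then there is $\lambda\neq0$ such that $\phi-\phi_\lambda$ is $O(e^{(1/2-\tau)r})$ and square integrable.
\end{lem}
\pf We have $|\partial_r\log|\phi||\leq\frac12+C\e$, so $C^{-1}e^{-r/2}\leq|\phi|\leq Ce^{r/2}$. Write $\gamma(\theta)=\theta^i\gamma_i$, $\Pi_\pm=\frac12(1\pm\gamma(\theta))$ and $\phi=\exp(\frac r2\gamma(\theta))\mu$. The Killing equation becomes $\exp(\frac r2\gamma(\theta))\,d\mu=-\mathcal A\phi$. Thus
\begin{equation}\label{mu}
|\Pi_+d\mu|\leq C\e,\qquad|\Pi_-d\mu|\leq Ce^r\e .
\end{equation}
Since $\tau>1$, the function $\mu$ converges uniformly to some $\lambda(\theta)$ as $r\to\infty$, and $\Pi_+d\lambda=0$ on $S^2$ in the sense of distributions. Taking the exterior derivative gives $\gamma(d\theta)\wedge d\lambda=0$. In an oriented orthonormal frame $\epsilon_1,\epsilon_2$ of $S^2$ this says
\[
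\epsilon_2(\lambda)=\gamma(\epsilon_1)\gamma(\epsilon_2)\,\epsilon_1(\lambda)=\Gamma\gamma(\theta)\,\epsilon_1(\lambda)=-\Gamma\epsilon_1(\lambda).
\]
As $\Gamma^2=-1$, the map $\lambda$ is holomorphic on $S^2$, and so it is constant. Integrating (\ref{mu}) from infinity gives
\[
e^r|\phi-\phi_\lambda|\leq C\int_r^\infty e^{-(s-r)/2}\,e^{3s/2}\e(s,\theta)\,ds .
\]
This yields the pointwise bound and, by Young's inequality, the $L^2$ bound. The lower bound for $|\phi|$ shows that $\lambda\neq0$. \qed

By Lemma \ref{witten}, $\Q\geq0$, and a nonzero $\lambda\in\ker\Q$ gives a nonzero Killing spinor which is square integrable on all other ends. No nonzero $\phi_\lambda$ is square integrable, so by Lemma \ref{asym} there are no other ends. Conversely, suppose that $M$ has one end and that $\phi$ is a Killing spinor. By Lemma \ref{asym}, $\phi$ is one of the solutions in Lemma \ref{witten}, and by (\ref{weitz}) the integrand in (\ref{mass}) vanishes. Thus, when $M$ has one end,
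\begin{equation}\label{kernel}
\ker\Q\cong\{\text{Killing spinors on }M\}.
\end{equation}

A Siklos wave is a metric
\begin{equation}\label{siklos}
\widetilde g=z^{-2}\big(2\,du\,dv+dx^2+dz^2+H(u,x,z)\,du^2\big),\qquad z>0,
\end{equation}
where $u$ ranges over an open interval $\mathcal I$. For a function $f$ on $\H^2$ we write
\[
\S[f]=z^{-1}\big(f_{AB}-z^{-1}f_z\delta_{AB}\big)dX^AdX^B,\qquad\P f=f_{xx}+f_{zz}-2z^{-1}f_z .
\]
In terms of the hyperbolic metric, $\S[f]=\nabla^2(f/z)-(f/z)g_{\H^2}$ and $z\P f=(\Delta-2)(f/z)$. We call the functions $p_0+p_1x+p_2(x^2+z^2)$ \emph{trivial}. They are annihilated by $\S$ and $\P$. We denote by $\rho$ the distance from $(0,1)$ in $\H^2$, and by $\mathcal G(\rho)$ the Green function of $2-\Delta$. It is positive and comparable to $e^{-2\rho}$ for $\rho\geq1$, where its derivatives are $O(e^{-2\rho})$.

\begin{prop}\label{structure}
If $\det\Q=0$, then $M$ is diffeomorphic to $\mathcal I\times\H^2$, and $(M,g,h)$ is a graph $v=-f(u,x,z)$ in a Siklos wave. Moreover there is a function $\ell>0$, and an orthonormal frame with $e_1=-z\partial_z$ and $e_2=z\partial_x$, such that
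\begin{gather}
H=2f_u+f_x^2+f_z^2+\ell^2,\label{H}\\
\S[f]=-\ell h,\qquad d\log\ell=h(e_3,\cdot)\qquad\text{on each leaf }\{u=\mathrm{const}\},\label{leaf}\\
(\partial_u+f_x\partial_x+f_z\partial_z)\log\ell+z^{-1}f_z=z^{-1}\ell h_{33}.\label{across}
\end{gather}
\end{prop}
\pf Let $\phi$ be the Killing spinor asymptotic to $\phi_\xi$, where $\xi$ is a unit vector in $\ker\Q$. Let $e_i$ be its frame (\ref{fierz}). From (\ref{bil}) we get $d\log N=e^1-h(e_3,\cdot)$, $dY=2e^1\wedge Y$ and
\begin{equation}\label{frame}
\begin{aligned}
\nabla_Ze_1&=Z-e^1(Z)e_1+h(Z,e_1)e_3,\\
\nabla_Ze_3&=-e^3(Z)e_1-h(Z,e_1)e_1-h(Z,e_2)e_2 .
\end{aligned}
\end{equation}
It follows that
\begin{equation}\label{brackets}
\begin{gathered}
{[e_1,e_2]}=-e_2,\qquad[e_1,e_3]=-h_{11}e_1-h_{12}e_2-(1+h_{13})e_3,\\
[e_2,e_3]=-h_{12}e_1-h_{22}e_2-h_{23}e_3 .
\end{gathered}
\end{equation}
In particular $\ker Y$ is tangent to a foliation.

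\emph{Step 1: the foliation is a product.} Use coordinates adapted to $\xi$ on the end. By Lemma \ref{asym}, $|\phi-\phi_\xi|/|\phi_\xi|=O(e^{(1-\tau)r})$. So outside a compact set $M_0$, the fields $e_1$ and $e_3$ are as close as we like to $-\breve z\partial_{\breve z}$ and $\breve z\partial_{\breve y}$. Choose a horoball $\mathcal B=\{\breve z\geq\mathrm{const}\}$ in the end, disjoint from $M_0$.

Outside $M_0$, the function $\log\breve z$ increases at a rate at least $\frac12$ along backward orbits of $e_1$. A backward orbit that enters $\mathcal B$ therefore stays there and tends to infinity. The points with such an orbit form an open set. For any other backward orbit, the excursions from $M_0$ have uniformly bounded duration, so the orbit is bounded.

The points with bounded backward orbit also form an open set. Indeed, let $Z(s)$ be a vector transported by the backward flow. By (\ref{brackets}),
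\[
Y(Z)'=-2Y(Z),\qquad e^2(Z)'=-e^2(Z)-h_{12}e^3(Z),\qquad e^1(Z)'=-h_{11}e^3(Z).
\]
Hence $|Z(s)|\leq C|Z(0)|$ as long as the orbit stays in a given compact set, with $C$ independent of $s$. By a continuity argument, a small ball about a point with bounded backward orbit stays within distance one of that orbit.

Since $M$ is connected, every backward orbit enters $\mathcal B$. Every forward orbit leaves $\mathcal B$, so each orbit crosses $\partial\mathcal B$ exactly once, and $M\cong\partial\mathcal B\times\R$. On the plane $\partial\mathcal B$, the line field cut out by $\ker Y$ has bounded slope over the $\breve x$-axis. Its integral curves are entire graphs. Therefore each leaf is a plane, and it meets the line $\{\breve x=0\}\subset\partial\mathcal B$ exactly once.

The complete fields $e_1,e_2$ generate an action of the affine group of the line. It is simply transitive on each leaf, because the leaves are simply connected. This gives global coordinates $(u,x,z)$ with $e_1=-z\partial_z$ and $e_2=z\partial_x$. By $dY=2e^1\wedge Y$, the form $z^2Y$ is a multiple of $du$ depending only on $u$. We reparametrize $u$ so that $Y=z^{-2}du$.

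\emph{Step 2: the metric.} Put $\ell=(zN)^{-1}$ and $W=z^{-1}\ell e_3=\partial_u+W^x\partial_x+W^z\partial_z$. The formula for $d\log N$ gives the second equation in (\ref{leaf}). Then (\ref{brackets}) becomes
\[
\partial_zW^z-\frac{W^z}z=-\frac{\ell h_{11}}z,\qquad\partial_zW^x=\partial_xW^z=\frac{\ell h_{12}}z,\qquad\partial_xW^x-\frac{W^z}z=-\frac{\ell h_{22}}z .
\]
So $W^A=f_A$ for a smooth function $f$, and $\S[f]=-\ell h$ on the leaves. The equation $e_3\log N=-h_{33}$ is (\ref{across}). The metric is
\[
g=z^{-2}\big((dx-f_xdu)^2+(dz-f_zdu)^2+\ell^2du^2\big).
\]
The Lorentzian metric $g+2Y\,dv$ on $\R\times M$ has lapse $N$ and shift $Y$. By (\ref{bil}), the slice $v=0$ has second fundamental form $h$. Taking $v-f$ as the new coordinate $v$ turns this metric into (\ref{siklos}), with $H$ given by (\ref{H}). \qed

The profile (\ref{H}) contains the derivative $f_u$, which we cannot estimate pointwise. We therefore average in $u$. For $0\leq\zeta\in C_c^\infty(\mathcal I)$, put $H_\zeta=\int\zeta H\,du$ and $\langle X\rangle=(1+x^2+z^2)^{1/2}$.

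\begin{lem}\label{profile}
In Proposition \ref{structure}, $r\geq\rho-C$ far out on the leaves, locally uniformly in $u$. There is a trivial function $P_\zeta$ such that
\[
H_\zeta-P_\zeta=O(\langle X\rangle e^{-\tau\rho}).
\]
If $h=o(e^{-2r})$, then the right side is $o(\langle X\rangle e^{-2\rho})$.
\end{lem}
\pf Let $u$ range over a compact interval. All estimates below are uniform in $u$.

\emph{Step 1: comparison of distances.} Put $w=\cosh r$, so that $\nabla^2w=w(g+O(w^{-\tau}))$. By (\ref{frame}), the leaves have second fundamental form $\pm h$. Hence $w''=w(1+O(w^{-\tau}))$ along the radial geodesics of a leaf. By the product structure, $w\to\infty$ uniformly as $\rho\to\infty$. So for large $\rho$ we have $w''\geq w/4$ and, by convexity, $w'>0$. This gives $w\geq ce^{\rho/2}$. Where $q=1-w'/w$ is positive, it now satisfies $q'\leq-q+Ce^{-\rho/2}$. Thus $q\leq Ce^{-\rho/2}$ and $r\geq\rho-C$. In particular $h=O(e^{-\tau\rho})$.

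\emph{Step 2: limits at infinity.} By (\ref{leaf}), $\log\ell$ converges along rays. Circles have length $O(e^\rho)$ and $\tau>1$, so the limit is independent of the ray. Thus
\begin{equation}\label{ell}
\ell=\ell_0(u)+O(e^{-\tau\rho}),\qquad\ell_0>0 .
\end{equation}

View $\H^2$ as the hyperboloid in $\R^{2,1}$, with position vector ${\bf x}$. The trivial functions divided by $z$ are the linear functions of ${\bf x}$. Put $F=f/z$ and ${\bf p}=\nabla F-F{\bf x}$. The vector ${\bf p}$ represents the trivial function which agrees with $f$ to first order at the given point. Its coefficients therefore satisfy
\[
f=p_0+p_1x+p_2(x^2+z^2),\qquad f_x=p_1+2xp_2,\qquad f_z=2zp_2 .
\]
We have $d{\bf p}=\S[f]$, regarded as an endomorphism of $T\H^2$. By (\ref{leaf}), the components of $d{\bf p}$ in $\R^{2,1}$ are $O(e^{(1-\tau)\rho})$. So ${\bf p}$ extends continuously to the circle at infinity of each leaf, jointly in $u$.

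We claim that ${\bf p}$ is constant on each such circle. Let $z\to0$ with $x$ bounded, so that $h=O(z^\tau)$. Then (\ref{across}) and (\ref{leaf}) give
\[
\partial_u\log\ell+2p_2=O(z^{\tau-1}),\qquad f_{xx}=2p_2+O(z^{\tau-1}).
\]
Integrate the first equation in $u$ and use (\ref{ell}). This shows that $p_2$ is independent of $x$ at $z=0$. By the second equation, $f(u,x,0)$ is then a quadratic polynomial in $x$ with leading coefficient $p_2$. So $p_1$ and $p_0$ are also independent of $x$ at $z=0$, which proves the claim.

\emph{Step 3: the estimate.} Let $P(u,\cdot)$ be the trivial function given by this constant. Integrate $d{\bf p}$ from infinity along a ray, and pair the result with ${\bf x}$ and with unit tangent vectors at distance $\rho$. This bounds $(f-P)/z$ and its hyperbolic gradient by $C\int_\rho^\infty e^{s-\rho}e^{-\tau s}ds$. Hence
\[
f=P+O(ze^{-\tau\rho}),\qquad f_A=P_A+O(e^{-\tau\rho}),\qquad P_A=O(\langle X\rangle).
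\]
By (\ref{H}),
\[
H_\zeta=\int\big(-2\zeta'f+\zeta(f_x^2+f_z^2+\ell^2)\big)du .
\]
The function $P_x^2+P_z^2=p_1^2+4p_1p_2x+4p_2^2(x^2+z^2)$ is again trivial, so the estimate follows. If $h=o(e^{-2r})$, the same argument applies with $o(e^{-2\rho})$ in place of $O(e^{-\tau\rho})$. \qed

\begin{prop}\label{rigid}
The wave in Proposition \ref{structure} has constant curvature $-1$ under each of the following conditions:
\begin{enumerate}
\item[(a)] $T_{00}\equiv0$;
\item[(b)] $h=o(e^{-2r})$;
\item[(c)] the sectional curvatures of $g$ are $-1+o(e^{-r})$.
\end{enumerate}
\end{prop}
\pf Put $\mathcal K=H_\zeta-P_\zeta$. Since $\langle X\rangle\leq2e^\rho$, Lemma \ref{profile} shows that $\mathcal K\to0$ as $\rho\to\infty$. By (\ref{ricci}) we have $2\ell^2T_{00}=-z^2\P H$, so $\P\mathcal K\leq0$. The maximum principle gives $\mathcal K\equiv0$ or $\mathcal K>0$. In case (a), $\P\mathcal K=0$ and so $\mathcal K\equiv0$.

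Suppose that $\mathcal K>0$. The function $z\mathcal G(\rho)$ is annihilated by $\P$ for $\rho>0$ and tends to zero at infinity. By comparison, $\mathcal K\geq c\,z\mathcal G(\rho)$ for $\rho\geq1$. On the axis $x=0$, $z=e^\rho$, this gives
\begin{equation}\label{lower}
\mathcal K(0,z)\geq c/z\qquad\text{for large }z .
\end{equation}
In case (b), Lemma \ref{profile} gives $\mathcal K(0,z)=o(1/z)$, which contradicts (\ref{lower}).

In case (c), the Gauss equation and (\ref{riem}) give
\[
\sec_g(e_1,e_3)+1+h_{11}h_{33}-h_{13}^2=-\frac{z^3}{2\ell^2}\,\partial_z\Big(\frac{H_z}z\Big).
\]
On the axis the left side is $o(1/z)$, so $\partial_z(\mathcal K_z/z)=o(z^{-4})$. Integrating twice and using $\mathcal K\to0$, we again find $\mathcal K(0,z)=o(1/z)$.

Thus $H_\zeta$ is trivial for every $\zeta$. Hence $\S[H]=0$, and the claim follows from (\ref{riem}). \qed

We can now prove the main theorem.

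\begin{thm}\label{pet}
Let $(M,g,h)$ be asymptotically anti-de Sitter in the sense of Definition \ref{aads}, and suppose that (\ref{dec}) holds. Then, for each end,
\[
E_0\geq\sigma_1+\sigma_2-\sigma_3 .
\]
Equality holds for some end if and only if $M$ is diffeomorphic to $\R^3$ and $(M,g,h)$ is a spacelike hypersurface of a Siklos wave. In that case exactly one of the following occurs:
\begin{enumerate}
\item[(i)] $\Q=0$, and $(M,g,h)$ is a spacelike slice of anti-de Sitter spacetime;
\item[(ii)] $\Q$ has rank three, $T_{00}\not\equiv0$, and
\[
\limsup_{r\to\infty}e^{2r}|h|>0,\qquad\limsup_{r\to\infty}e^r|\sec_g+1|>0 .
\]
\end{enumerate}
\end{thm}
\pf The inequality follows from Lemma \ref{witten} and Proposition \ref{spec}, and equality means $\det\Q=0$. If $\det\Q=0$, then Proposition \ref{structure} applies. Conversely, every Siklos wave carries a nonzero Killing spinor \cite{S}, \cite[Section 3.3]{CMT}. Its restriction to $M$ gives $\det\Q=0$ by (\ref{kernel}).

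Suppose that one of the conditions of Proposition \ref{rigid} holds. Then $(g,h)$ satisfies the Gauss--Codazzi equations for curvature $-1$. As $M$ is simply connected, there are four independent Killing spinors by (\ref{curv}), and $\Q=0$ by (\ref{kernel}). Also $(M,g,h)$ is immersed in anti-de Sitter spacetime. The projection to $t=0$ does not decrease lengths and $g$ is complete, so the projection is a covering. Thus the image is an entire graph, and (i) holds.

It remains to show that $\dim\ker\Q\geq2$ implies $T_{00}\equiv0$. By (\ref{weitz}), every nonzero Killing spinor satisfies $T_{00}N+T_{0i}Y_i=0$. On the open set where $T_{00}>0$, this and (\ref{dec}) determine $e_3=Y/N$ independently of the spinor. The second equation in (\ref{frame}), with $Z=e_3$, then determines $e_1$. By (\ref{fierz}), any two Killing spinors lie in the same line at each point of that set. If the set is nonempty, they are linearly dependent. \qed

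\begin{coro}\label{strict}
If the second derivatives of $a$ are $o(e^{-r})$, then $\Q$ is positive definite unless $(M,g,h)$ is a slice of anti-de Sitter spacetime. This applies to all data considered in \cite{WXZ}.
\end{coro}

\begin{rmk}
In \cite{WXZ}, (\ref{wxz}) is deduced from $\Q\geq0$, so it follows from (\ref{main}). The two bounds agree when $V=0$. For a negatively oriented orthonormal triple ${\bf c},{\bf c}',{\bf J}$, they give $E_0\geq1$ and $E_0\geq3$ respectively.
\end{rmk}

\section{Optimality}

We now show that case (ii) of Theorem \ref{pet} occurs with every possible value of $\Q$. The change of coordinates below is a cut-off, linearized version of the classical passage from Brinkmann to Rosen coordinates.

\begin{thm}\label{examples}
Every positive semidefinite symmetric $4\times4$ matrix of rank three is the energy-momentum endomorphism of a smooth complete initial data set on $\R^3$ which satisfies (\ref{dec}), is vacuum outside a compact set, and has
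\[
|a|+|\breve\nabla a|+|h|=O(e^{-2r}),\qquad\sec_g=-1+O(e^{-r}).
\]
\end{thm}
\pf Let the unit vector $\xi$ span the kernel of the given matrix. Use coordinates adapted to $\xi$, written $(x,y,z)$ from now on. Put $u=y-t$ and $v=\frac12(y+t)$, where $t$ is now Poincar\'e time. The anti-de Sitter metric is $z^{-2}\eta$, with $\eta=2\,du\,dv+dx^2+dz^2$.

\emph{Step 1: the wave.} Let $\varrho(u,x,z)\geq0$ be smooth, with compact support in $\{|u|<u_0,\ z>0\}$. Put $H=z(2-\Delta)^{-1}(z\varrho)$. Then $H\geq0$, $\P H=-\varrho$, and $H=0$ for $|u|\geq u_0$. By (\ref{ricci}), the wave (\ref{siklos}) has stress-energy tensor $\frac12\varrho\,du^2$, which satisfies the dominant energy condition. With $\varepsilon=e^{-2\rho}\leq z^{-2}$, the bounds for $\mathcal G$ give
\begin{equation}\label{Hest}
|\partial_u^j\partial_X^iH|\leq C_{ij}\,z^{1-i}\varepsilon .
\end{equation}

\emph{Step 2: the coordinates.} Take a large number $z_0\geq u_0$ such that $\varrho$ vanishes for $z\geq z_0/2$. Let $\chi_1(z)$ be a fixed cut-off function of $z/z_0$, equal to $0$ for $z\leq z_0$ and to $1$ for $z\geq2z_0$. Let $\chi_2$ be a fixed cut-off function of $u/z$, equal to $1$ for $|u|\leq z$ and to $0$ for $|u|\geq2z$. Set $\chi=\chi_1\chi_2$ and
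\[
F=\frac12\int_{-\infty}^u(u-s)H(s,X)\,ds,\qquad G=\chi F .
\]
For a function or tensor, write $\|k\|=|k|+z|\partial k|$, using Euclidean components. From (\ref{Hest}) we obtain the following bounds, with constants independent of $z_0$.
\begin{itemize}
\item A derivative of $G$ of order $i\leq3$, containing at most one $\partial_u$, is $O(z^{2-i}\varepsilon)$. For $|u|\leq u_0$ we also have $G_A=O(\varepsilon)$.
\item $2G_{uu}=\chi_1H+G'$, where $G'=4\chi_uF_u+2\chi_{uu}F$ satisfies $\|G'\|\leq C\varepsilon$. Here we use that $F_{uu}=0$ on the support of $\chi_u$.
\end{itemize}
For large $z_0$, the map
\[
\Theta(u,v,X^A)=(u,\ v-G_u,\ X^A+G_A)
\]
is therefore a diffeomorphism. It is the identity for $z\leq z_0$. The mixed terms in $du\,dX^A$ which are linear in $G$ cancel in $\Theta^*\widetilde g$, and
\[
z^2\Theta^*\widetilde g=\Big(1+\frac{G_z}z\Big)^{-2}\Big(\eta+(H\circ\Theta-2G_{uu})du^2+2G_{AB}dX^AdX^B+\sum_A(dG_A)^2\Big).
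\]
Write this as $\eta+k_1+k_2$, where the linear part is
\[
k_1=\big((1-\chi_1)H-G'\big)du^2+2G_{AB}dX^AdX^B-2z^{-1}G_z\,\eta .
\]
The term $(1-\chi_1)H$ is supported in $z\leq2z_0$. Hence, with constants now depending on $z_0$,
\begin{equation}\label{kest}
\|k_1\|\leq C\varepsilon,\qquad\|k_2\|\leq Cz\varepsilon^2\leq Ce^{-3\rho}.
\end{equation}
For the second bound, note that $k_2$ is supported in $z\geq z_0$. It consists of $(H\circ\Theta-H)du^2$, the squares $(dG_A)^2$, and terms containing $G_z/z$ and one further small factor. Each is a product of at least two factors of size $O(\varepsilon)$; for the first, apply the mean value theorem to get the factors $H_A$ and $G_A$. Applying $z\partial$ loses at most one power of $z$.

Let $(g,h)$ be the data induced by $\Theta^*\widetilde g$ on $t=0$. For $z\leq z_0$ we have $z^2g=dx^2+dz^2+(1+H)dy^2$. For $z\geq z_0$ we have $|k_1+k_2|\leq C/z_0$, with $C$ independent of $z_0$. So the slice is spacelike and $g\geq\frac12\breve g$, which gives completeness. The data satisfy (\ref{dec}), and the matter has compact support.

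The data differ from $(\breve g,0)$ only where $|y|\leq\max\{u_0,2z\}$. Since $\cosh r=\cosh\rho+y^2/2z$, we have $|r-\rho|\leq C$ there. So (\ref{kest}) gives $\e=O(e^{-2r})$. By (\ref{riem}), (\ref{Hest}) and the Gauss equation, $\sec_g+1=O(z\varepsilon)+O(\e^2)=O(e^{-r})$.

\emph{Step 3: the charges.} The sphere $S_r$ meets $\{z\geq z_0\}$ in area $O(e^r)$. So $k_2$ contributes $O(e^{-r})$ to the flux of $\mathbb U$. The nonlinear terms in $h$ are $O(e^{-4r})$, and they also contribute $O(e^{-r})$. Thus the charges are those of the linearized perturbation
\[
z^{-2}k_1=z^{-2}H\,du^2+\mathcal L_Z(z^{-2}\eta),\qquad Z=G_A\partial_A-G_u\partial_v .
\]
The Lie derivative solves the linearized vacuum equations, and (\ref{ricci}) is linear in $H$. So $\dot T=\frac12\varrho\,du^2$, that is, $\dot T_{00}=-\dot T_{03}=\frac12\varrho z^2$ and $\dot T_{01}=\dot T_{02}=0$. By (\ref{divU}),
\[
\langle\lambda,\Q\lambda\rangle=\frac1{8\pi}\int_{\H^3}\varrho z^2\,\big|\tfrac12(1-\alpha_3)\phi_\lambda\big|^2 .
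\]
Write $\lambda=\lambda_0\xi+\lambda_1\gamma_2\gamma_3\xi+\lambda_2\gamma_3\xi+\lambda_3\gamma_2\xi$. On these four orthonormal vectors, $(\gamma_1,\alpha_3)$ has the signs $(+,+)$, $(+,-)$, $(-,-)$ and $(-,+)$. So (\ref{half}) gives
\begin{equation}\label{moment}
\langle\lambda,\Q\lambda\rangle=\frac1{8\pi}\int\frac{\varrho(y,x,z)}{z^2}\Big((\lambda_1+x\lambda_2-y\lambda_3)^2+z^2\lambda_2^2\Big)\,dx\,dy\,dz .
\end{equation}

\emph{Step 4: the choice of $\varrho$.} The given matrix defines a positive definite form $q(\lambda_1,\lambda_2,\lambda_3)$. Choose $\delta>0$ so small that $q-\delta\lambda_2^2$ is positive definite. Completing the square,
\[
q-\delta\lambda_2^2=b\big((\lambda_1+x_0\lambda_2-y_0\lambda_3)^2+\Sigma(\lambda_2,-\lambda_3)\big),
\]
where $b>0$ and $\Sigma$ is a positive definite binary form. Let $\nu_1(x,y)$ be a probability density with mean $(x_0,y_0)$ and covariance $\Sigma$. Let $\nu_2(z)$ be a probability density on $(0,\infty)$ with second moment $\delta/b$. Both can be taken smooth with compact support. For $\varrho=8\pi b\,z^2\nu_1\nu_2$, the right side of (\ref{moment}) equals $q$. \qed

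Theorems \ref{pet} and \ref{examples}, together with Proposition \ref{spec}, give the following.

\begin{coro}
The singular matrices which occur as $\Q$ are exactly $0$ and the positive semidefinite matrices of rank three. Equivalently, for $({\bf c},{\bf c}',{\bf J})\neq0$, equality in (\ref{main}) is attained if and only if $\sigma_2>\sigma_3$. Since this condition is dense, the right side of (\ref{main}) is the largest continuous function of $({\bf c},{\bf c}',{\bf J})$ which bounds $E_0$ from below in the class of Definition \ref{aads}.
\end{coro}

\begin{rmk}
Theorem \ref{examples} shows that conditions (b) and (c) of Proposition \ref{rigid} fail to give rigidity if $o$ is replaced by $O$. By Corollary \ref{strict}, the examples cannot satisfy the second-order decay of \cite{WXZ}. So they do not conflict with the rigidity theorems of \cite{CMT,HZ}.
\end{rmk}

\begin{rmk}
The quantity $\sqrt[4]{\det\Q}$ was proposed in \cite{WXZ} as a rest mass. It vanishes on all of these examples, although their energy is positive.
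\end{rmk}

\appendix
\section{Curvature of Siklos waves}

Let $\widetilde g$ be given by (\ref{siklos}). The metric $z^2\widetilde g$ is a pp-wave. Up to symmetries, its only curvature components are $R_{uAuB}=-\frac12H_{AB}$. In this metric $|dz|=1$ and $\nabla^2z=\frac12H_z\,du^2$. Put
\[
\widehat R_{\mu\nu\rho\sigma}=\widetilde R_{\mu\nu\rho\sigma}+\widetilde g_{\mu\rho}\widetilde g_{\nu\sigma}-\widetilde g_{\mu\sigma}\widetilde g_{\nu\rho}.
\]
By the formula for a conformal change, the only components of $\widehat R$, up to symmetries, are
\begin{equation}\label{riem}
\widehat R_{uAuB}=-\frac1{2z^2}\Big(H_{AB}-\frac{H_z}z\delta_{AB}\Big)=-\frac1{2z}\,\S[H]_{AB}.
\end{equation}
Taking traces gives
\begin{equation}\label{ricci}
T=\widetilde{\mathrm{Ric}}-\tfrac12\mathrm{Scal}_{\widetilde g}\,\widetilde g-3\widetilde g=-\tfrac12(\P H)\,du^2 .
\end{equation}
On the hypersurface of Proposition \ref{structure}, with future unit normal $e_0$, we have $du(e_3)=-du(e_0)=z/\ell$.

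\end{document}
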